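\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,geometry}
\usepackage[authoryear,round]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\law}{\operatorname{law}}

\begin{document}
\title{Coarse Agents and the Design of Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent This paper determines what a designer can uniquely implement by choosing the groups through which players judge one another. As in the Outgroup Homogeneity Equilibrium of \citet{Weber}, a player expects a teammate from another group to behave like that group's average member. For every finite game and every outcome, the least subsidy per player that makes the outcome the sole survivor of iterated elimination converges, in large populations, to the value of a linear program over descriptions of a single team. In supermodular games this is the least cost of a unique equilibrium. Groups can do what no information structure with a common prior can do: they select risk-dominated equilibria at vanishing cost, even among identical players. In two-person team production they remove more than three quarters of the premium that the best private contracts pay for uniqueness. With $K$ groups, the remaining gap to the optimum has exact order $(\log\log K/\log K)^2$.
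\end{abstract}

\section{Introduction}

People often judge a colleague by the unit she comes from. An analyst who must write a report with someone from the legal department may decide how hard to work by recalling how that department usually performs. But departments are drawn by someone. A firm decides which employees share a name and a line in its reports, and so decides whose conduct will count for or against each of them. How much control over behavior does this give the firm?

\citet{Weber} provides a model of such judgments. In an \emph{Outgroup Homogeneity Equilibrium} (OHE), a player correctly anticipates a partner from her own group and treats any other partner as an average member of that partner's group. With two fixed groups, Weber shows that investment by one pair can start a cascade that leaves a single equilibrium, and that uncertainty about the matching cannot do the same. Which outcomes, in which games, can be singled out in this way? And can groups achieve something that no disclosure of information to Bayesian players achieves?

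Consider $N$ pairs $(\ell_k,f_k)$. Player $\ell_k$ invests if the probability that her partner invests exceeds $0.49$, while $f_k$ needs more than $0.99$. Investment is risk dominated in every pair. With Bayesian players, making it the unique equilibrium costs at least $0.24$ per player under any common prior. Now form the groups $\{\ell_k,f_{k+1}\}$, leave $f_1$ and $\ell_N$ on their own, and pay $\ell_1$ to invest. Half of $f_2$'s group then invests, so $\ell_2$ invests, and the argument continues up to $\ell_N$. At that point $f_N$ faces a group in which everyone invests. Once she invests, $f_{N-1}$ faces such a group too, and a second wave runs back to $f_1$. One subsidy has moved the whole population.

The main result finds the exact limit of such constructions, for any finite game and any team size. Follow one team while actions are eliminated throughout the population. Give each group a clock that shows how far its eliminations have gone. A \emph{script} lists the team's own eliminations and the clock readings at each of them. Each elimination must be justified by the progress of the teammates' groups, and each group's progress must agree with the scripts of its members. A third requirement ties the whole population together: all the scripts must come from one common order of events. Proposition~\ref{prop:main} shows that the third requirement can be ignored. The first two are linear, and they determine the least cost of every outcome.

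What does this imply for a manager? In the team problem of \citet{Winter}, public contracts rule out shirking only by paying some workers a large premium. \citet{HLR} reduce the premium through private contracts, which give identical workers equal pay. In two-person teams of coarse workers, a hierarchy of departments removes more than three quarters of the premium that remains, and unequal pay becomes optimal again. Proposition~\ref{prop:bonus} gives the least wage bill, the pay distribution and the exact order of the loss from having only $K$ departments.

Coordination games also have explicit answers. If thresholds have distribution $F$, vanishing subsidies can secure full investment exactly when $F(1)=1$ and $F(q)\ge q-1/2$ on $[1/2,1]$. Among identical players, the largest threshold that can be overcome is $1/2$ in pairs and $1/2+1/(2n)$ in teams of $n\ge3$. In large teams organized around one member, every strict symmetric equilibrium can be selected.

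\section{Framework}

\subsection{Strategic Environment}

There are $N$ teams, each with $n\ge2$ seats, and one player occupies each seat. Players choose simultaneously from a finite set $A$ with $|A|\ge2$. A team has characteristics $x$, observed by its members, in a compact metric space $X$. The payoff in seat $i$ is a continuous function $u_i(a;x)$ of $x$ and the team's actions $a\in A^n$. Write $Z=1+\max u-\min u$, where the extrema run over seats, actions and characteristics. The game is \emph{supermodular} if $A$ is linearly ordered and each $u_i$ has increasing differences in own action and each teammate's action.

An \emph{organization} consists of a partition of the players into groups and a subsidy $z_p\in\mathbb R_+^A$ for each player $p$. The amount $z_p(b)$ is added to her payoff if she takes action $b$. A subsidy of $Z$ for one action alone makes that action strictly dominant.

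\subsection{Groups and Outgroup Homogeneity Equilibrium}

A profile $\sigma$ of mixed actions \emph{generates} the following conjectures. A player expects a teammate $p'$ from her own group to play $\sigma_{p'}$. She expects a teammate from another group $G$ to play $|G|^{-1}\sum_{p''\in G}\sigma_{p''}$. She treats her teammates' actions as independent.

\begin{definition}
A profile $\sigma$ is an OHE if every $\sigma_p$ is a best response, subsidies included, to the conjectures that $\sigma$ generates.
\end{definition}

With pairs and two groups this is Weber's definition.

Suppose each player $p$ is known to act within a set $R_p\subseteq A$. An action in $R_p$ can be \emph{removed} if it is not a best response for $p$ to the conjectures generated by any profile in $\prod_{p'}\Delta(R_{p'})$.

\begin{definition}
An organization \emph{implements} a target profile $(a_p)$ if some sequence of removals leads from $R_p=A$ to $R_p=\{a_p\}$ for all $p$. Its \emph{cost} is the average of $z_p(a_p)$ over players.
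\end{definition}

In Weber's learning process, each generation best responds to the conjectures generated by the previous generation's play, with each action's payoff perturbed by a private shock in $[0,\varepsilon]$.

\begin{proposition}\label{prop:unique}
An implemented target is the unique OHE. For small $\varepsilon$, the learning process reaches it in finitely many periods from every initial profile. Conversely, if the game is supermodular and the OHE is unique, then it is pure and the organization implements it.
\end{proposition}

The argument is that of \citet{MR} and is given in Appendix~\ref{app:unique}.

\section{The Design of Groups}

\subsection{The least cost of an outcome}

\paragraph{Reputations.}
Let $\mathcal R$ be the collection of nonempty subsets of $A$. If the sets $R_p$ of a group's members have distribution $\mu\in\Delta(\mathcal R)$, the possible values of the group's average action form the set
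\[
Q(\mu)=\Bigl\{\sum_{R\in\mathcal R}\mu(R)\,\sigma_R:\ \sigma_R\in\Delta(R)\text{ for each }R\Bigr\}.
\]
A \emph{reputation} records how $\mu$ changes as the group's clock runs from zero to one. Formally, it is a path $m:[0,1]\to\Delta(\mathcal R)$ such that $m(0)=\delta_A$, $m(1)$ is concentrated on singletons, and $\|m(s)-m(s')\|\le(|A|-1)|s-s'|$. Throughout, $\|\cdot\|$ is total variation distance. The set of reputations is compact in the uniform metric.

\paragraph{Scripts.}
Let $T=n(|A|-1)$. A \emph{script} for one team specifies:
\begin{enumerate}
\item characteristics $x$ and a subsidy $z_i\in[0,2Z]^A$ for each seat;
\item a partition of the seats into \emph{blocks}, which stand for teammates from the same group, and a reputation $m_B$ for each block $B$;
\item a list of removals $(i_t,b_t)$, $t=1,\dots,T$, in which seat $i_t$ gives up action $b_t$, leaving each seat $i$ with a single action $a_i$;
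\item clock readings $0\le s_B^1\le\dots\le s_B^T\le1$ for each block.
\end{enumerate}
Write $R_i^t$ for the actions left to seat $i$ after $t$ removals. At removal $t$, a conjecture of seat $i_t$ is \emph{admissible} if each other seat $j$ of her block plays an element of $\Delta(R_j^t)$, and the seats of each other block $B$ all play one element of $Q(m_B(s_B^t))$. The script is \emph{obedient} if, for every $t$ and every admissible conjecture, some action in $R_{i_t}^t$ gives seat $i_t$ at least as high a subsidized payoff as $b_t$.

For a seat $i$ in block $B$, write $m_i=m_B$. The actions she has left when her own clock reads $s$ are
\[
R_i(s)=A\setminus\{b_t: i_t=i,\ s_B^t\le s\}.
\]
Let $\iota$ denote a seat drawn uniformly and independently of everything else.

\begin{definition}
A \emph{calibrated plan} is a probability distribution over obedient scripts such that, for every $s\in[0,1)$,
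\begin{equation}\label{eq:cal}
\law\bigl(R_\iota(s)\mid m_\iota\bigr)=m_\iota(s)\quad\text{almost surely}.
\end{equation}
Its \emph{outcome} is the distribution of $(x,a)$, and its \emph{cost} is $\E[z_\iota(a_\iota)]$.
\end{definition}

Obedience restricts the support of the plan. Calibration says that
\begin{equation}\label{eq:linear}
\E\bigl[\varphi(m_\iota)\bigl(\mathbf 1\{R_\iota(s)=R\}-m_\iota(s)(R)\bigr)\bigr]=0
\end{equation}
for all $s<1$, all $R$ and all continuous $\varphi$. Finding the cheapest plan with a given outcome is therefore a linear program. Neither the population nor the number of groups appears in it.

\begin{proposition}[Main result]\label{prop:main}
For each $N$, fix $N$ teams and a target profile. Suppose the empirical distribution of the teams' characteristics and target actions converges weakly to $\nu\in\Delta(X\times A^n)$. Let $V_N$ be the infimum of the costs of organizations that implement the target. Then
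\[
\lim_{N\to\infty}V_N=V(\nu):=\min\{\text{cost of }\pi:\ \pi\text{ is a calibrated plan with outcome }\nu\}.
\]
For each $\varepsilon>0$, a cost below $V(\nu)+\varepsilon$ is attained for all large $N$ with a number of groups bounded independently of $N$.
\end{proposition}

Every organization yields a plan: draw one of its teams and record what happens to it. The difficulty lies in the converse. One script may need a first reputation to run ahead of a second, while another script needs the opposite. The construction splits the players who share a reputation into many groups, each with its own timetable. Every team receives timetables that interleave as its script requires. By a lemma of \citet{Jakobsen}, this can be done so that a single timetable reveals almost nothing about the script. Nearly all players then belong to groups that are representative samples of those with the same reputation, and calibration survives. The proof is in Appendix~\ref{app:main}.

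\subsection{A common target action}

Suppose everyone takes the same action $a^*$ under $\nu$. A \emph{ranking} is a joint distribution of characteristics (distributed as under $\nu$), subsidies $z_i\in[0,2Z]$ for $a^*$, an order of the seats, and \emph{ranks} $r_1,\dots,r_n\in[0,1]$, with two properties:
\begin{enumerate}
\item $r_\iota$ is uniform on $[0,1]$;
\item almost surely, $a^*$ is a best response in each seat whenever all earlier teammates play $a^*$ and each later teammate $j$ plays it with probability at least $r_j$.
\end{enumerate}
A player's rank is the share of her group that settles on $a^*$ before she does.

\begin{proposition}\label{prop:rank}
Every ranking satisfies $V(\nu)\le\E[z_\iota]$. If $|A|=2$ and the game is supermodular, some ranking attains equality.
\end{proposition}

The second property shows where groups get their power. A Bayesian player can count only on teammates who have already settled. A coarse player also gives partial credit to a teammate who has not, because others in that teammate's group have. Appendix~\ref{app:rank} gives the proof.

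\section{An Application to Organizations}

\paragraph{Environment.}
Identical workers perform two-person tasks. Each either works, at cost $c>0$, or shirks. A task on which $k$ workers work succeeds with probability $P_k$, where $0<P_1-P_0<P_2-P_1$. The only payment to a worker is a nonnegative personal bonus for success. If she expects her teammate to work with probability $q$, she strictly prefers to work when her bonus exceeds
\[
w(q)=\frac{c}{(1-q)(P_1-P_0)+q(P_2-P_1)}.
\]
This function is strictly decreasing and strictly convex.

A bonus of $w(1)$ makes working an equilibrium. To make it the unique equilibrium among Bayesian workers, the infimum of the average bonus is $[w(0)+w(1)]/2$ with public contracts \citep{Winter} and $w(1/2)$ with private contracts \citep{HLR}.

\paragraph{The designer's problem.}
Let $W_K$ be the infimum of the average bonus over all finite workforces, matchings, bonuses and partitions into at most $K$ groups for which everyone working is the unique OHE.

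Ranks suggest the answer. Call the earlier member of a team its \emph{leader} and the later one its \emph{follower}. The follower needs $w(1)$, and the leader needs $w(r)$, where $r$ is the follower's rank. Followers are half of the workforce, so they should hold the upper half of the ranks. This gives
\[
W_\infty=\frac{w(1)}2+\int_{1/2}^1w(q)\,dq .
\]

\begin{proposition}\label{prop:bonus}
There are constants $c_1,c_2>0$, depending only on $w$, such that for all large $K$,
\[
c_1\Bigl(\frac{\log\log K}{\log K}\Bigr)^2\le W_K-W_\infty\le c_2\Bigl(\frac{\log\log K}{\log K}\Bigr)^2 .
\]
Consider any sequence of designs in which working is the unique OHE and the average bonus tends to $W_\infty$. The share of ingroup teams tends to zero. The distribution of a team's higher and lower bonuses converges to that of $(w(r),w(1))$, with $r$ uniform on $[1/2,1]$.
\end{proposition}

The upper bound comes from a tree of departments, in which the leaders of each department work with followers from the department above. For the lower bound, a nearly optimal design must let most of a leader's department settle while her follower's department hardly moves. Departments must therefore settle on many nested time scales, and $K$ departments leave room for only so many. The proof is in Appendix~\ref{app:bonus}.

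\paragraph{Comparison with private contracts.}
Strict convexity of $w$ gives
\[
W_\infty-w(1)=\int_{1/2}^1[w(q)-w(1)]\,dq<\tfrac14\,[w(1/2)-w(1)].
\]
The premium for uniqueness is thus less than a quarter of its level under the best private contracts. As $(P_0,P_1,P_2)$ approaches $(0,0,1)$, the average bonus diverges under public contracts and tends to $2c$ under private contracts. The bonus $W_\infty$ tends to $(1/2+\log2)c\approx1.19c$.

\section{Coordination}

Each player now decides whether to invest. Her gain from investing is the expected fraction of her teammates who invest, less a threshold $\theta_i$ from a compact interval. Subsidies are offered for investing. Full investment is \emph{free} if $V(\nu)=0$ for the outcome in which everyone invests.

With Bayesian players, a common prior and finitely many types, making full investment the unique equilibrium costs at least $\E[\theta_\iota]-1/2$ per player. This holds whatever they are told about partners and subsidies.\footnote{This is the potential argument of \citet{Ui}. Write $a_i=1$ for investment and $a_i=0$ otherwise. A pure strategy profile that maximizes the expectation of $(n-1)^{-1}\sum_{i<j}a_ia_j-\sum_i(\theta_i-z_i)a_i$, summed over teams, is an equilibrium. If full investment is the only equilibrium, it must score at least zero, the score of no investment.} How far beyond one half can groups go?

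\begin{proposition}\label{prop:free}
(i) In pairs, full investment is free if and only if $\max\{\theta_1,\theta_2\}\le1$ almost surely and
\[
\Pr\bigl(\min\{\theta_1,\theta_2\}>q\bigr)\le2(1-q)\qquad\text{for all }q\in[1/2,1].
\]
(ii) Suppose all players have threshold $\theta$. Full investment is free if and only if $\theta\le1/2$ when $n=2$, and if and only if $\theta\le1/2+1/(2n)$ when $n\ge3$.
\end{proposition}

Appendix~\ref{app:free} gives the proof. In Weber's investment game both partners have threshold $1-y$, where $y$ is their return to joint investment. With two groups and only outgroup matches, Weber's condition for full investment requires, in the limit, that returns stochastically dominate the uniform distribution on $[0,1]$. With designed groups, part (i) requires that they dominate the uniform distribution on $[0,1/2]$. Every return can thus be halved. Part (ii) shows that, among identical players, teams of three are the easiest to move.

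\paragraph{When only some players invest.}
Let $n=2$, let thresholds be personal, and let the designer choose the matching as well. Suppose the empirical distribution of thresholds converges to $F$. A rate $\rho$ can be \emph{guaranteed} if, along some sequence of designs whose average offered subsidy vanishes, the investment rate in every OHE is at least $\rho-o(1)$.

\begin{proposition}\label{prop:rate}
The largest rate that can be guaranteed is
\[
\rho^*=\min\Bigl\{F(1),\ \inf_{1/2<q\le1}\frac{F(q)}{q-1/2}\Bigr\}.
\]
\end{proposition}

The upper bound counts the players who can invest before their own group's investment rate passes $q$ (Appendix~\ref{app:rate}).

\paragraph{Teams with a central member.}
Take any finite symmetric two-player game with a strict equilibrium $(a^*,a^*)$. One member of each team plays this game against each of the other $n-1$, using a single action and receiving her average payoff. The others play only against her.

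\begin{corollary}\label{cor:hub}
If $a^*$ is a best response whenever the opponent plays it with probability at least $1-1/n$, the outcome in which everyone plays $a^*$ has $V(\nu)=0$. In particular, this holds for all large $n$.
\end{corollary}

The central members take the highest ranks, so everyone else judges them by groups that have almost entirely settled (Appendix~\ref{app:hub}).

\section{Further Modeling Discussions}

\subsection{Private contracts}

In pairs, groups can reproduce private information in any game. Fix $x$. A \emph{private scheme} consists of finite type sets for the two seats, a common prior with rational probabilities, and a subsidy for each type. Each type has positive probability, and each player observes only her own.

\begin{proposition}\label{prop:private}
Suppose iterated removal of interim never-best responses leaves one action for each type of a private scheme. Then some finite organization implements the same distribution of action pairs at the same cost.
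\end{proposition}

The organization groups each player by her seat and her partner's type (Appendix~\ref{app:private}). Propositions~\ref{prop:bonus} and~\ref{prop:free} show that the converse fails.

\subsection{Scope and computation}

Outside supermodular games, implementation is more demanding than uniqueness of OHE, and Proposition~\ref{prop:main} concerns the former. The designer may use any partition, and Proposition~\ref{prop:bonus} shows that approaching the optimum can require very many groups. When $X$ is finite, the proof of Proposition~\ref{prop:main} also gives, for every $\eta>0$, a finite linear program whose value is within $O(\eta)$ of $V(\nu)$.

\section{Related Literature}

The equilibrium notion, its learning interpretation and the cascade across pairs are due to \citet{Weber}, who builds on analogy-based expectations \citep{Jehiel05}. The two-group cascade resembles that of \citet{Granovetter}. A designer controls coarse feedback in \citet{Jehiel11}. \citet{Giordano} characterizes what a mediator can sustain in finite games by disclosing only some statistics of a correlation device. That characterization concerns outcomes of some equilibrium, whereas here every other equilibrium must be excluded.

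Unique implementation through transfers is studied by \citet{Segal} and \citet{Winter}. The closest counterpart of Proposition~\ref{prop:main} is the sequential obedience theorem of \citet{MOT24}, applied to transfers in \citet{MOT22}. It treats Bayesian players in binary-action supermodular games. The idea of reducing a design problem to a distribution over orders of moves comes from that work, from \citet{OT} and from \citet{HLR}. Their constructions attach one random date to each player. A group settles gradually and needs a whole timetable. The lemma that supplies such timetables is due to \citet{Jakobsen} and was used by \citet{JSC} to time extensive-form games.

The barrier at one half appears in \citet{KM} for common priors and in \citet{Morris} for local interaction. Other departures from those settings are known to cross it. With unrestricted heterogeneous priors, any strict equilibrium can be contagious \citep{OTer}, and learning from similar games can depart from the global-game prediction \citep{SS}. Misperceptions due to unrepresentative contacts affect behavior in \citet{Jackson} and \citet{FII}. Here every expectation must equal a true group average. That restriction produces the exact limits in Propositions~\ref{prop:bonus}--\ref{prop:rate}.

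\section{Conclusion}

When players judge outsiders by group averages, the partition into groups is an instrument of implementation. In every finite game its power is described by two conditions on a single team, obedience and calibration. In pairs this instrument is at least as strong as private contracts. In the team and coordination problems studied here it is strictly stronger, because a player gives a teammate credit for what the teammate's group has already done.

\appendix
\section{Proofs of the main results}

\subsection{Implementation, uniqueness and learning}\label{app:unique}

\textit{Proof of Proposition~\ref{prop:unique}.} By induction along the removals, no OHE uses a removed action. At the target no other action is a best response, so the target is an OHE. By compactness, each removed action falls short of the best response by a positive margin, uniformly over the profiles allowed at its removal. If $\varepsilon$ is below all these margins, induction shows that the first $t$ removed actions are unused from period $t$ onward.

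In a supermodular game, iterate lowest best responses from the lowest profile. Conjectures increase with the profile in first-order stochastic dominance, so the iterates $a^k$ increase to a pure OHE. An action below $a_p^{k+1}$ is strictly worse than $a_p^{k+1}$ at $a^k$. By increasing differences it is strictly worse at every profile supported weakly above $a^k$, so it can be removed. The same argument applies from the highest profile. If the OHE is unique, the two limits coincide. $\blacksquare$

\subsection{The least cost of an outcome}\label{app:main}

The following lemma is due to \citet{Jakobsen}. A proof by a standard combination of Ramsey's theorem and the minimax theorem is included for completeness.

\begin{lemma}\label{lem:time}
For integers $1\le L\le M$ and $\delta>0$, there are a finitely supported random sequence of positive integers $\xi_1<\dots<\xi_M$ and a distribution $\lambda$ such that $\|\law(\xi_J)-\lambda\|\le\delta$ for every $L$-element set $J\subseteq\{1,\dots,M\}$. Here $\xi_J$ is the subsequence indexed by $J$.
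\end{lemma}

\noindent\textit{Proof.} Let $J_0=\{1,\dots,L\}$. Consider families $f=(f_J)$ of $[0,1]$-valued functions on increasing $L$-sequences in $\{1,\dots,H\}$, and put $\Psi(\xi,f)=\sum_J[f_J(\xi_J)-f_J(\xi_{J_0})]$. Color each $L$-sequence by its values under all the $f_J$, rounded down to multiples of $\delta/\binom ML$. The number of colors does not depend on $H$ or $f$. For large $H$, Ramsey's theorem therefore gives, for every $f$, an increasing $M$-sequence $\xi$ whose $L$-subsequences all have one color. For it, $\Psi(\xi,f)\le\delta$. Since $\Psi$ is linear in $f$, the minimax theorem gives a random $\xi$ with $\E\Psi(\xi,f)\le\delta$ for all $f$. The maximum over $f$ equals $\sum_J\|\law(\xi_J)-\law(\xi_{J_0})\|$. Take $\lambda=\law(\xi_{J_0})$. $\square$

\medskip
\noindent\textit{Proof of Proposition~\ref{prop:main}.} The first part finds a calibrated plan with outcome $\nu$ and cost $\liminf V_N$. The second shows that $\limsup V_N$ is at most the cost of any calibrated plan with outcome $\nu$.

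\paragraph{From organizations to plans.}
Take an organization that implements the target, and a sequence of removals that does so. If $z_p(a_p)>Z$, replace $z_p$ by a subsidy of $Z$ for $a_p$ alone. This lowers the cost and keeps every removal valid. For every other player, $a_p$ is a best response at the target, so $z_p(b)\le z_p(a_p)+Z\le2Z$ for all $b$.

A group $G$ makes $M_G=|G|(|A|-1)$ removals. Let $m_G(k/M_G)$ be the distribution of its members' sets after $k$ of them, and interpolate linearly. Each removal moves this distribution by $1/|G|$, so $m_G$ is a reputation.

Draw a team uniformly and, independently, $U$ uniformly on $(0,1)$. Form a script from the team's characteristics, its subsidies, and its removals in their actual order. The blocks are the team's nonempty intersections with the groups, and they carry those groups' reputations. If block $B$ lies in $G$, and $G$ has made $k$ removals strictly before the team's removal $t$, set
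\[
s_B^t=\frac{k+U\,\mathbf 1\{i_t\in B\}}{M_G}.
\]
These readings are nondecreasing in $t$.

Every admissible conjecture at $t$ is generated by a profile allowed just before that removal. This profile was also allowed at all earlier stages. A best response to the conjecture is therefore neither $b_t$ nor an action removed earlier, so the script is obedient.

Conditional on belonging to $G$, the player in seat $\iota$ is uniform in $G$ and independent of $U$. Let $s=(k+v)/M_G$ with $k$ an integer and $0\le v<1$. Then $R_\iota(s)$ is her set after $k+1$ removals by $G$ if $U\le v$, and after $k$ removals otherwise. Its conditional law is $m_G(s)$. Since the reputation is a function of the group, \eqref{eq:cal} holds. The resulting plan has the organization's cost and empirical outcome.

Apply this to organizations with cost at most $V_N+1/N$, along a subsequence on which $V_N$ tends to its lower limit. There are finitely many partitions of the seats and lists of removals, so the space of scripts is compact. Obedience is a closed condition: for each fixed choice of the blockmates' mixed actions and of the $\sigma_R$ in the definition of $Q$, it is a weak inequality between continuous functions of the script. A further subsequence of the plans thus converges weakly to a distribution $\pi$ over obedient scripts, with outcome $\nu$ and cost $\liminf V_N$.

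To check that $\pi$ is calibrated, multiply \eqref{eq:linear} by a continuous function of $s$ and integrate over $[0,1]$. The set $\{s:R_i(s)=R\}$ is empty or an interval whose endpoints are clock readings, zero or one. The integrated expression is therefore the expectation of a continuous function of the script, and it vanishes under $\pi$. Hence \eqref{eq:linear} holds under $\pi$ for almost every $s$. Its left side is right-continuous in $s$, so it holds for every $s<1$.

\paragraph{From plans to organizations.}
Fix a calibrated plan $\pi$ with outcome $\nu$, and $\eta\in(0,1)$. Two estimates are used below. If $\|\mu-\mu'\|\le\alpha$, each element of $Q(\mu)$ is within $\alpha$ of an element of $Q(\mu')$, obtained by keeping the same $\sigma_R$. If the conjecture about each teammate moves by at most $\alpha$, the payoff difference between two actions moves by at most $2nZ\alpha$.

\emph{Step 1: rounding.} Fix an integer $L\ge|A|/\eta$ and a finite $\eta$-net of reputations. Replace each $m_B$ by its nearest point $g_B$ in the net, breaking ties in a fixed order. Replace each reading by the integer $k_B^t=\max\{\lceil Ls_B^t\rceil-1,0\}\le L-1$. For $i\in B$, write $g_i=g_B$ and
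\[
Y_i(k)=A\setminus\{b_t:i_t=i,\ k_B^t<k\},\qquad k=0,\dots,L-1.
\]
Then $Y_i(0)=A$, and $Y_i(k)=R_i(k/L)$ for $k\ge1$. Also $\|g_B(k_B^t/L)-m_B(s_B^t)\|\le2\eta$. Calibration and obedience give:
\begin{enumerate}
\item[(a)] $\|\law(Y_\iota(k)\mid g_\iota)-g_\iota(k/L)\|\le\eta$ for every $k$;
\item[(b)] with $g_B(k_B^t/L)$ in place of $m_B(s_B^t)$, obedience holds up to a payoff loss of $4nZ\eta$.
\end{enumerate}

\emph{Step 2: timetables.} Call the pairs $(B,l)$, $l=1,\dots,L$, the steps of a rounded script. The sets $\{(B,l):l\le k_B^t\}$ increase with $t$. The steps can therefore be listed so that each of these sets is an initial segment and each block's steps appear in increasing order. Fix one such list for each array of rounded readings.

Draw $\xi$ from Lemma~\ref{lem:time} with $M=nL$ and $\delta=\eta^2$, independently of the script. Give the $j$th step the date $\xi_j$. The dates of block $B$ form its \emph{timetable} $\tau_B(1)<\dots<\tau_B(L)$. With $\tau_B(0)=0$,
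\begin{equation}\label{eq:dates}
\tau_{B'}(k_{B'}^t)<\tau_B(k_B^t+1)\qquad\text{for all }B,B',t.
\end{equation}
Assign the seats of $B$ to the group named $(g_B,\tau_B)$. There are finitely many names. Different blocks of a team have different timetables, so teammates share a group exactly when they share a block.

Write $(g,Y,\tau)$ for the data of seat $\iota$. Given the script and $\iota$, the law of $\tau$ is within $\eta^2$ of $\lambda$. Thus $\law(g,Y,\tau)$ is within $\eta^2$ of $\law(g,Y)\otimes\lambda$, and $\law(g,\tau)$ is within $\eta^2$ of $\law(g)\otimes\lambda$. The triangle inequality gives
\[
\E\,\|\law(Y\mid g,\tau)-\law(Y\mid g)\|\le2\eta^2 .
\]
Call a group \emph{good} if it has positive probability and this distance is at most $\eta$. By Markov's inequality, the probability that a team has a member outside the good groups is at most $2n\eta$.

\emph{Step 3: the finite population.} Say that a script \emph{fits} a team if its final actions are the team's target and its payoffs, before subsidies, differ from the team's by at most $\eta/2$. By weak convergence on a compact space, a uniformly drawn team can be coupled with a script of law $\pi$ so that the script fits with probability tending to one. Independently for each team, draw a script from its conditional law in this coupling, and then draw timetables as in Step 2. Put all members of teams whose scripts do not fit into one extra group.

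The average over teams of any bounded function of the script and timetables has the expectation prescribed by $\pi$ and Step 2, and variance $O(1/N)$. The share of teams that do not fit tends to zero in probability. For large $N$, some realization therefore has three properties:
\begin{itemize}
\item in every good group, the empirical law of $Y$ is within $\eta$ of $\law(Y\mid g,\tau)$;
\item at most a share $(2n+1)\eta$ of teams do not fit or have a member outside the good groups;
\item the average of the scripts' payments $z_i(a_i)$ is at most the cost of $\pi$ plus $\eta$.
\end{itemize}
Fix this realization. By (a), the empirical law of $Y(k)$ in a good group $(g,\tau)$ is within $3\eta$ of $g(k/L)$.

Call the teams in the second property \emph{exceptional}, and give each of their members a subsidy of $Z$ for her target action alone. Let $\gamma=(10nZ+2)\eta$. Give every other player her scripted subsidy, plus $j\gamma$ for the $j$th action she gives up and $|A|\gamma$ for her target action.

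\emph{Step 4: the removals.} Members of exceptional teams first remove everything but their targets. In any other team, give removal $t$ the date $\tau_B(k_B^t+1)$, where $B$ is the block of $i_t$. Carry out these removals in order of date, breaking ties within a team by $t$. Consider removal $t$, and suppose all preceding removals were valid.

The earlier removals of the same block have weakly earlier dates. So each blockmate $j$ is already confined to $R_j^t$.

Now take another block $B'$, and write $k=k_{B'}^t$. Its group is good. By \eqref{eq:dates}, every nonexceptional member of that group has made all her removals dated $\tau_{B'}(k)$ or earlier. She is thus confined to her set $Y(k)$. So is every exceptional member, because her script fits and her target lies in $Y(k)$. Every possible average of the group is therefore within $3\eta$ of $Q(g_{B'}(k/L))$.

By (b) and the two estimates, at any allowed profile some action in $R_{i_t}^t$ falls short of $b_t$ by at most $4nZ\eta+6nZ\eta+\eta$ under the scripted subsidy. The last term accounts for the team's actual payoffs. The added subsidy favors that action over $b_t$ by at least $\gamma$, which is strictly larger. Hence $b_t$ is not a best response, and the removal is valid.

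The organization implements the target. Its cost exceeds that of $\pi$ by at most $\eta+|A|\gamma+(2n+1)Z\eta$, and its number of groups is bounded independently of $N$. Letting $\eta\to0$ completes the proof. $\blacksquare$

\paragraph{A finite program.}
Suppose $X$ is finite, and in Step 1 also round the subsidies down to multiples of $\eta$. This adds $\eta$ to the loss in (b) and leaves finitely many rounded scripts. The distributions over them that have outcome $\nu$ and satisfy (a) and the weakened (b) form a polytope. Steps 2--4 apply to each such distribution, with $\gamma$ raised by $\eta$. The least cost on this polytope therefore lies between $V(\nu)-O(\eta)$ and $V(\nu)$.

\subsection{Rankings}\label{app:rank}

\textit{Proof of Proposition~\ref{prop:rank}.} Given a ranking, make each seat a block with reputation $m(s)=(1-s)\delta_A+s\delta_{\{a^*\}}$. Then $Q(m(s))$ consists of the mixed actions that give $a^*$ probability at least $s$. Let the seats, in their order, each give up all actions other than $a^*$. While seat $i$ does so, the clock of seat $j$ reads $1$ if $j$ is earlier than $i$, and $r_j$ otherwise. The second property of a ranking gives obedience. The set $R_i(s)$ is $\{a^*\}$ if $r_i\le s$ and $A$ otherwise, so the first property gives calibration.

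Conversely, let $|A|=2$, let the game be supermodular, and take a cheapest plan. Each seat makes one removal, which orders the seats. Let $s_i$ be the reading of seat $i$'s clock at her own removal. Put $p_i(s)=m_i(s)(\{a^*\})$ and $r_i=p_i(s_i)$. By \eqref{eq:cal} at rational $s$ and continuity, almost surely $m_\iota$ charges only $A$ and $\{a^*\}$, so that $p_\iota(1)=1$, and $p_\iota$ is the conditional distribution function of $s_\iota$ given $m_\iota$. This function is continuous, so $r_\iota$ is uniform.

At seat $i$'s removal $t$, one admissible conjecture has her later blockmates avoid $a^*$ and each seat $j$ of another block $B$ play $a^*$ with probability $p_j(s_B^t)$. If $j$ is later than $i$, then $s_B^t\le s_j$, so this probability is at most $r_j$. Obedience makes $a^*$ a best response to this conjecture. By supermodularity it remains one when the probabilities of $a^*$ rise. It also remains one when any subsidy for the other action is dropped. This gives a ranking with the plan's cost. $\blacksquare$

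\subsection{The least wage bill with $K$ groups}\label{app:bonus}

\textit{Proof of Proposition~\ref{prop:bonus}.} Start with everyone shirking. One at a time, switch any worker who strictly prefers to work under the conjectures generated by the current profile. Each switch is a valid removal, and the process stops at an OHE. So everyone working is the unique OHE exactly when everyone can be switched. Let $\kappa>0$ and $\bar\kappa$ be the minimum and maximum of $|w'|$ on $[0,1]$.

\paragraph{A tree attaining the upper bound.}
Fix an integer $D\ge2$, and put $h_d=d^2(D-d)^2$ for $d=0,\dots,D$. Arrange the groups in a rooted tree with levels $1,\dots,D$, in which each group at a level $d<D$ has $D^2$ children. Such a group shares $h_dD^{2(D-d)}$ teams with each child. The child supplies the leader and the parent the follower. There are then $h_dD^{2D}$ teams between levels $d$ and $d+1$, and the share of leaders in a level-$d$ group is $\lambda_d=h_{d-1}/(h_{d-1}+h_d)$.

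Process the root, where a group is processed as follows. First switch its leaders. Then, for each child in turn, process that child and switch the followers teamed with it. Every follower switches with conjecture $1$. The leaders in child $j+1$ of a level-$d$ group switch with conjecture $\lambda_d+j(1-\lambda_d)/D^2$. Any bonuses above the values of $w$ at these conjectures make the switches valid. Comparing Riemann sums with integrals, the leaders' average value of $w$ is at most
\[
\frac{\bar\kappa}{D^2}+\frac1{\sum_dh_d}\sum_{d=1}^D(h_{d-1}+h_d)\int_{\lambda_d}^1w .
\]
Taylor's theorem gives $\int_\lambda^1w\le\int_{1/2}^1w+(\frac12-\lambda)w(\frac12)+\frac{\bar\kappa}2(\frac12-\lambda)^2$. The linear terms cancel, since $(h_{d-1}+h_d)(\frac12-\lambda_d)=(h_d-h_{d-1})/2$ and $h_0=h_D=0$. For the quadratic terms,
\[
(h_{d-1}+h_d)(\tfrac12-\lambda_d)^2\le\tfrac12\bigl(\sqrt{h_d}-\sqrt{h_{d-1}}\bigr)^2\le D^2/2 ,
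\]
while $\sum_dh_d=(D^5-D)/30$. The leaders' average is thus at most $2\int_{1/2}^1w+O(D^{-2})$, and the average bonus can be held to $W_\infty+O(D^{-2})$. The tree has at most $D^{2D}$ groups. Taking $D=\lfloor\log K/(2\log\log K)\rfloor$ proves the upper bound.

\paragraph{A bound for every design.}
Take a design with at most $K$ groups in which everyone can be switched, and write its average bonus as $W_\infty+\delta$. Lay out the switches consecutively in time, giving a switch in group $G$ an interval of length $1/|G|$. The total time is at most $K$. Let $\sigma_G(t)$ start at zero, rise at unit speed during $G$'s intervals, and stay constant otherwise. Let $t_G(r)$ be the first time it reaches $r$.

Draw a team uniformly. Let $\ell$ be the member who switches first and $f$ the other, with groups $G_\ell,G_f$. Let $q_\ell,q_f$ be their conjectures when they switch. Draw a date $\tau_p$ uniformly in each member's interval, and put $r_p=\sigma_{G_p}(\tau_p)$. For a uniformly chosen member of the team, the rank is uniform and independent of her group. In particular, $r_f$ has density at most $2$.

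In an outgroup team, $q_\ell=\sigma_{G_f}(\tau_\ell)$ and $q_f=\sigma_{G_\ell}(\tau_f)$. In an ingroup team, $q_\ell=0$ and $q_f=1$. In both cases $q_\ell\le r_f$. Each bonus exceeds $w(q_p)$, so
\begin{equation}\label{eq:excess}
2\delta>\E[w(q_\ell)-w(r_f)]+\E[w(q_f)-w(1)]+\Bigl(\E[w(r_f)]-2\int_{1/2}^1w\Bigr).
\end{equation}
Put $\psi=w-w(1/2)$. Uniformity of ranks gives $2\int_{1/2}^1\psi=\E[\psi(r_f);r_f>\frac12]+\E[\psi(r_\ell);r_\ell>\frac12]$. The last term of \eqref{eq:excess} therefore equals $\E[\psi(r_f);r_f\le\frac12]-\E[\psi(r_\ell);r_\ell>\frac12]$. Define the sum of four nonnegative terms
\[
\Lambda=(r_f-q_\ell)+(1-q_f)+(\tfrac12-r_f)^++(r_\ell-\tfrac12)^+ .
\]
Then $2\delta>\kappa\E\Lambda$. In particular $\delta>0$.

Let $\zeta=\sqrt{2\delta/\kappa}$. It suffices to treat $\zeta\le1/20$. Let $\mathcal E$ be the event that $\Lambda<\zeta$ and $\frac12+2\zeta<r_f<1-\zeta$. Markov's inequality gives $\Pr(\Lambda\ge\zeta)\le\zeta$. When $\Lambda<\zeta$, we have $r_f>\frac12-\zeta$, so the remaining excluded ranks have total length $4\zeta$. Hence $\Pr(\mathcal E^c)\le9\zeta<1/2$.

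Put $S_G=t_G(1-\zeta)-t_G(\frac12+\zeta)$, which lies in $[1/4,K]$. On $\mathcal E$, $q_\ell>r_f-\zeta>0$, so the team is outgroup. Also $r_\ell<\frac12+\zeta$ and $q_f>1-\zeta$. Consequently, almost surely on $\mathcal E$,
\[
S_{G_\ell}\le\tau_f-\tau_\ell\le t_{G_f}(r_f)-t_{G_f}(r_f-\zeta).
\]
For every group,
\[
\int_{1/2+2\zeta}^{1-\zeta}[t_G(r)-t_G(r-\zeta)]\,dr=\int_{1-2\zeta}^{1-\zeta}t_G-\int_{1/2+\zeta}^{1/2+2\zeta}t_G\le\zeta S_G .
\]
The law of $(G_f,r_f)$ is at most twice the law of the group and rank of a uniformly chosen member. Therefore $\E[S_{G_\ell}/S_{G_f};\mathcal E]\le2\zeta$. Write $H_p=\log(4S_{G_p})\in[0,\log4K]$. Jensen's inequality, conditional on $\mathcal E$, yields
\[
\E[H_f-H_\ell]\ge\tfrac12\log\frac1{4\zeta}-9\zeta\log4K .
\]
On the other hand, let $e_p$ be the sign of $r_p-\frac12$. Independence of rank and group gives $\E[H_fe_f+H_\ell e_\ell]=0$. Since $e_f=1$ on $\mathcal E$,
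\[
\E[H_f-H_\ell]=\E[H_f(1-e_f)]-\E[H_\ell(1+e_\ell)]\le18\zeta\log4K .
\]
Together these give $\log(1/(4\zeta))\le54\,\zeta\log4K$. So either $\zeta>(\log K)^{-1/2}$ or
\[
\zeta\ge\frac{\frac12\log\log K-\log4}{54\log4K}.
\]
In both cases $\delta=\kappa\zeta^2/2$ satisfies the lower bound for large $K$.

\paragraph{Nearly optimal designs.}
If $\delta\to0$, then $\E\Lambda\to0$. Every limit law of $r_f$ is then concentrated on $[1/2,1]$ and has density at most $2$, so it is uniform there. Moreover, $r_f-q_\ell\to0$ and $q_f\to1$ in probability. Ingroup teams have $q_\ell=0$, so their share vanishes. The right side of \eqref{eq:excess} is nonnegative, so the average excess of the bonuses over $w(q_p)$ is at most $\delta$. This gives the limiting pay distribution. $\blacksquare$

\subsection{Free investment}\label{app:free}

\textit{Proof of Proposition~\ref{prop:free}.} By Proposition~\ref{prop:rank}, investment is free exactly when there is a ranking without subsidies.

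(i) In such a ranking the leader's threshold is at most the follower's rank $r_f$, and the follower's threshold is at most one. Since $r_f$ has density at most $2$, $\Pr(r_f>q)\le2(1-q)$. This proves necessity. Conversely, the condition says that $\min\{\theta_1,\theta_2\}$ is stochastically dominated by the uniform distribution on $[1/2,1]$. It can thus be coupled with such a uniform variable $r$ that is at least as large. Let the member with the lower threshold lead, with rank $r-1/2$, and give the other rank $r$.

(ii) The case $n=2$ follows from (i). Let $n\ge3$. The ranks in a team have expected sum $n/2$. The first member's rank has density at most $n$, and hence mean at least $1/(2n)$. She requires the other ranks to sum to at least $(n-1)\theta$. Thus $(n-1)\theta\le n/2-1/(2n)$, which is the stated bound.

For the converse, any $n-1\ge2$ uniform variables on $[0,1]$ can be coupled to have a constant sum \citep{GR}. Use pairs $(U,1-U)$ and, if needed, one triple $(U,\{U+\frac12\},1-\{2U\})$, where braces denote fractional parts. Rescale these variables to $[1/n,1]$ and make them the ranks of the later members. Their average is always $1/2+1/(2n)$. Give the first member a rank uniform on $[0,1/n]$. Then $r_\iota$ is uniform and the first member is willing to invest. Every other member counts on at least as much investment, since in her calculation her own rank and those of the members between the first and herself are replaced by ones. $\blacksquare$

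\subsection{The largest guaranteed investment rate}\label{app:rate}

\textit{Proof of Proposition~\ref{prop:rate}.} Fix a design and $q\in(1/2,1]$. Let $C$ be the number of players whose threshold, net of subsidy, is at most $q$. As the average subsidy vanishes, Markov's inequality and right-continuity of $F$ give $\limsup C/(2N)\le F(q)$.

Starting from no investment, switch players one at a time while someone strictly prefers to invest. The process ends at an OHE, with $S$ investors. Call an investor \emph{early} if her group's investment rate was at most $q$ just before she switched. In groups whose final rate exceeds $q$, call all other members \emph{late}, whether or not they invest. Let $E$ and $E'$ be the numbers of early and late players. In each of these groups the early members have a share above $q$. So $E'\le E(1-q)/q$ and $S\le E+E'\le E/q$.

Consider a team with an early investor in which both net thresholds exceed $q$. Its first investor held a conjecture above $q$ about a partner who had not switched. That partner must belong to another group, whose rate already exceeded $q$, and so is late. There are at most $C$ other teams with an early investor. Hence $E\le2C+E'\le2C+E(1-q)/q$, which gives $S\le E/q\le C/(q-1/2)$. Every investor also has a net threshold below one. No rate above $\rho^*$ can therefore be guaranteed.

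Conversely, suppose $\rho^*>0$ and let $M=\lfloor\rho^*N\rfloor$. List the players by increasing threshold, and pair the $j$th with the $(M+j)$th for $j\le M$. The distribution of these pairs converges to that of
\[
\bigl(F^{-1}(\rho^*U/2),\ F^{-1}(\rho^*(1+U)/2)\bigr),
\]
with $U$ uniform on $(0,1)$. The larger threshold is at most one because $\rho^*\le F(1)$. The smaller is at most $q$ with probability $\min\{1,2F(q)/\rho^*\}\ge2q-1$. By Propositions~\ref{prop:main} and~\ref{prop:free}, investment by these pairs can be implemented at vanishing cost. Match the remaining players among themselves in one separate group. $\blacksquare$

\subsection{Teams with a central member}\label{app:hub}

\textit{Proof of Corollary~\ref{cor:hub}.} Put the central member last, with a rank uniform on $[1-1/n,1]$. Give the others ranks uniform on $[0,1-1/n]$. Then $r_\iota$ is uniform. Each of the others assigns probability at least $1-1/n$ to the central member playing $a^*$, and the central member expects all of them to play it. This is a ranking without subsidies, and Proposition~\ref{prop:rank} applies. $\blacksquare$

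\subsection{Reproducing private contracts}\label{app:private}

\textit{Proof of Proposition~\ref{prop:private}.} Take finitely many teams and label them with type pairs in the proportions of the prior. Give each player the subsidy of her type. Put two players in the same group when they have the same seat and their partners have the same type. All teams are then outgroup. A player of type $t_i$ faces a group whose types are distributed according to her posterior. If each opposing type $t_j$ is confined to $R(t_j)$, her possible conjectures are
\[
\sum_{t_j}\Pr(t_j\mid t_i)\,\Delta(R(t_j)),
\]
exactly as in the private scheme. By induction, each round of interim removals is valid in the organization. The final actions and payments coincide. $\blacksquare$

\end{document}
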